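\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\C}{\mathcal C}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubset}
\newcommand{\orth}{\perp}
\newcommand{\transverse}{\pitchfork}

\title[Ping-pong and convexity for amalgams]{Ping-pong for amalgams in hierarchically hyperbolic groups, and convexity of the amalgam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short ping-pong proof of a corrected form of Mangioni's criterion for subgroups of a hierarchically hyperbolic group to generate an amalgamated free product. The criterion as printed has a counterexample. We add a hypothesis which the original argument uses tacitly, and remove another. The proof then needs only the Behrstock inequality.

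We also derive the accompanying combination theorems for hierarchically and strongly quasiconvex subgroups from a lemma about four points, with explicit thresholds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $A$ and $B$ be subgroups of a hierarchically hyperbolic group (HHG), and let $C=A\cap B$. The main theorem of \cite{Man} recognises $\langle A,B\rangle$ as $A*_CB$ when every element of $(A\cup B)-C$ makes a large move in some domain, and these domains are suitably placed. We prove the following version of it. The general form, for any number of subgroups and any action on a hierarchical space, is Theorem~\ref{thm:amalgam}.

\begin{thmintro}\label{intro:amalgam}
Let $(G,\frakS)$ be a HHG with hierarchical constant $E$, let $x_0\in G$, let $A,B\le G$, and put $C=A\cap B$. Let $M\ge100E$, and assign a domain $Y_a$ to each $a\in(A\cup B)-C$. Assume that:
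\begin{itemize}
\item[(II)] $\dist_{Y_a}(Cx_0,aCx_0)\ge M$ for every such $a$;
\item[(III)] $Y_a\transverse aY_b$ whenever $a,b\notin C$ lie in different factors;
\item[(IV)] $\dist_{Y_a}(Cx_0,bCx_0)\le M/10$ for all such $a,b$;
\item[(V)] $\dist_{Y_a}(Cx_0,abx_0)\ge M/4$ for all such $a,b$.
\end{itemize}
Then the natural map $A*_CB\to\langle A,B\rangle$ is an isomorphism.
\end{thmintro}

\subsection*{The hypotheses}
We have kept the numbering of \cite{Man}. Hypothesis (I) of that paper, which bounds $\diam_{Y_a}(Cx_0)$ and $\diam_{Y_a}(aCx_0)$ by $M/10$, is not needed. Hypothesis (V) is not there, so \emph{we do not prove the theorem as printed. That statement is false}: in Subsection~\ref{subsec:example}, hypotheses (I)--(IV) hold with $M$ arbitrarily large for two subgroups of order two which commute.

The gap is an appeal to symmetry in \cite[Claim 2.5]{Man}. What is needed at that point is the mirror image of (IV), namely
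\begin{itemize}
\item[(IV$'$)] $\dist_{a^{-1}Y_a}(Cx_0,bCx_0)\le M/10$ whenever $a,b\notin C$ lie in different factors.
\end{itemize}
This follows from (IV) if $Y_{a^{-1}}=a^{-1}Y_a$, or if $aY_a=Y_a$, but not in general. Given (II)--(IV), it implies (V). Moreover, (V) follows from an intermediate assertion of \cite{Man}, so our theorem covers every case in which the original argument is valid (Remark~\ref{rem:original}).

\subsubsection*{Relation to earlier work}
The proof in \cite{Man} attaches a sequence of domains to a reduced word. It shows, through five claims and an inductive lemma, that they are pairwise transverse and linearly ordered. We only compare two domains at a time, and obtain sets $P_a$ with $aP_b\subseteq P_a$. We know of no other proof of the criterion, and of no earlier correction.

The ingredients are not new. Ping-pong for amalgams goes back to Klein and Maskit \cite{Maskit}. Ping-pong sets defined by large projections, and controlled by the inequality of Behrstock \cite{Behrstock}, were used by Mangahas \cite{Mangahas}. See also Runnels \cite{Runnels} and, for HHGs, Abbott, Ng and Spriano \cite{ANS}. The first step of our Lemma~\ref{lem:key} is the valid half of \cite[Claim 2.5]{Man}.

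\subsection*{Convexity of the amalgam}
We next treat the two convexity theorems of \cite{Man}. Here $x_0=1$, as in the original proofs, and $E$ is enlarged by an amount depending only on $(G,\frakS)$. The conditions of \emph{filling all squares} and having \emph{no drift} are due to Mangioni, and are recalled in Definition~\ref{defn:conditions}.

\begin{thmintro}\label{intro:hqc}
Let $A,B$ be hierarchically quasiconvex subgroups of a HHG which satisfy \textup{(II)--(IV)} and \textup{(IV$'$)}, fill all squares with constant $T$, and have no drift. If $M\ge\max\{100E,2T\}$, then $\langle A,B\rangle\cong A*_CB$ is hierarchically quasiconvex.
\end{thmintro}

\begin{thmintro}\label{intro:strong}
Let $A,B$ be strongly quasiconvex subgroups of a HHG which satisfy \textup{(II)--(IV)} and \textup{(IV$'$)}, and let $\Theta$ be a constant for their orthogonal projection dichotomy. If $M\ge\max\{100E,2\Theta\}$, then $\langle A,B\rangle\cong A*_CB$ is strongly quasiconvex.
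\end{thmintro}

In \cite[Theorems 4.19 and 5.4]{Man} the threshold for $M$ may also depend on the quasiconvexity functions of $A$ and $B$. For $x_0=1$ those statements are true as printed, but this freedom makes them trivial. We prove this in Remark~\ref{rem:threshold}.

The original proof of Theorem~\ref{intro:hqc} uses gates, iterated hierarchy path hulls, and two case analyses over the relations between domains. We use the median characterisation of hierarchical quasiconvexity, which Russell, Spriano and Tran \cite{RST} deduce from their theorem on hulls, together with Lemma~\ref{lem:square}. The latter is a four-point form of the principle that walls from non-orthogonal domains do not cross; compare \cite[Section 2]{BHS21} and \cite[Section 4.4]{DMS}. The idea of comparing a point with the cosets visited by a reduced word is taken from \cite{Man}.

\subsection*{Outline}
Section~\ref{sec:background} lists the properties of hierarchical spaces that we need. Section~\ref{sec:amalgam} contains the proof of Theorem~\ref{intro:amalgam} and the counterexample. Theorems~\ref{intro:hqc} and~\ref{intro:strong} are proved in Sections~\ref{sec:hqc} and~\ref{sec:strong}.

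\section{Background on hierarchical spaces}\label{sec:background}
A \emph{hierarchical space} $(X,\frakS)$ satisfies the axioms of \cite[Definition 1.1]{BHS19}, except that its coordinate spaces need not be hyperbolic. Let $E>0$ be its hierarchical constant. We use the following part of the structure.
\begin{itemize}
\item Each \emph{domain} $U\in\frakS$ has a geodesic space $\C U$ and an $(E,E)$-coarsely Lipschitz projection $\pi_U$. The projection sends each point of $X$ to a non-empty subset of $\C U$ of diameter at most $E$.
\item Two distinct domains are either properly nested ($\propnest$) one in the other, orthogonal ($\orth$), or transverse ($\transverse$). If $W\nest U$ and $U\orth V$, then $W\orth V$.
\item If $U\propnest W$ or $U\transverse W$, there is a non-empty set $\rho^U_W\subseteq\C W$ of diameter at most $E$.
\item \textbf{Behrstock inequality.} If $U\transverse W$, then every $x\in X$ satisfies
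\[\min\{\dist_U(x,\rho^W_U),\ \dist_W(x,\rho^U_W)\}\le E.\]
\end{itemize}
Here $\dist_U$ is the distance in $\C U$, with $\pi_U$ omitted from the notation. Distances between sets are infima. Thus a triangle inequality whose middle term is the projection of a point, or a set $\rho^U_W$, holds with an error of $E$.

A group acting on $(X,\frakS)$ permutes the domains and preserves their relations. It also provides isometries $g\colon\C U\to\C(gU)$ with $\pi_{gU}(gx)=g\pi_U(x)$, so that $\dist_{gU}(gP,gQ)=\dist_U(P,Q)$ for $P,Q\subseteq X$. (In \cite{Man} the action on $X$ itself may be coarse. This is harmless, as Section~\ref{sec:amalgam} only looks at points through their projections.)

For a HHG we take $X=G$ with a word metric, and geodesic triangles in every $\C U$ are $E$-slim. After enlarging $E$, the consistency and bounded geodesic image axioms give the following standard property \cite[Section 1]{BHS19}, which we need only from Section~\ref{sec:hqc} on.
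\begin{itemize}
\item \textbf{Bounded geodesic image.} If $U\propnest W$ and $\dist_U(x,y)>E$, then every geodesic from $\pi_W(x)$ to $\pi_W(y)$ passes within $E$ of $\rho^U_W$.
\end{itemize}

\section{Recognising an amalgam by ping-pong}\label{sec:amalgam}

\begin{thm}\label{thm:amalgam}
Let $G$ act on a hierarchical space $(X,\frakS)$ with constant $E$, and let $x_0\in X$. Let $A_1,\dots,A_n\le G$, where $n\ge2$, and let $C\subseteq\bigcap_lA_l$. Let $M\ge100E$, and assign a domain $Y_a$ to each $a\in\bigcup_lA_l-C$. Assume that \textup{(II)} holds for all such $a$, and that \textup{(III)}, \textup{(IV)} and \textup{(V)} hold whenever $a\in A_i-C$ and $b\in A_j-C$ with $i\ne j$.

Then $A_i\cap A_j=C$ for all $i\ne j$, and the natural map
\[A_1*_C\dots*_CA_n\longrightarrow\langle A_1,\dots,A_n\rangle\]
is an isomorphism.
\end{thm}

\subsection{The proof}
An element $a\in(A_i\cap A_j)-C$ would contradict (II) and (IV), with $b=a$. So $C=A_i\cap A_j$, and in particular $C$ is a subgroup. For $a\in\bigcup_lA_l-C$, set
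\[P_a=\{x\in X:\ \dist_{Y_a}(Cx_0,x)>M/6\}.\]
Then $x_0\notin P_a$, while $aCx_0\subseteq P_a$ by (II). Below, $a\in A_i-C$ and $b\in A_j-C$ with $i\ne j$. The following lemma uses only (II)--(IV).

\begin{lem}\label{lem:key}
Any $x,y\in P_b$ satisfy $\dist_{a^{-1}Y_a}(x,y)\le3E$.
\end{lem}

\begin{proof}
The domains $Y=a^{-1}Y_a$ and $Z=Y_b$ are transverse by (III). Applying (IV) to the pair $(b,a^{-1})$, choose $u\in Cx_0$ and $v\in a^{-1}Cx_0$ with $\dist_Z(u,v)\le M/10+E$. By (II) we have $\dist_Y(u,v)\ge M>3E$, so one of $u,v$ is more than $E$ from $\rho^Z_Y$. By the Behrstock inequality, that point is within $E$ of $\rho^Y_Z$. Hence
\[\dist_Z(Cx_0,\rho^Y_Z)\le M/10+3E.\]
As $M/10+5E\le M/6$, no point of $P_b$ is within $E$ of $\rho^Y_Z$. By the Behrstock inequality again, $x$ and $y$ are both within $E$ of $\rho^Z_Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amalgam}]
Let $x\in P_b$. Since $bx_0\in P_b$, Lemma~\ref{lem:key} gives $\dist_{Y_a}(ax,abx_0)\le3E$. So (V) yields $\dist_{Y_a}(Cx_0,ax)\ge M/4-4E>M/6$. That is,
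\[aP_b\subseteq P_a.\]
An element of the amalgam outside $C$ is a \emph{reduced word} $g_1\cdots g_k$: here $k\ge1$, no letter is in $C$, and consecutive letters lie in different factors. Starting from $g_kx_0\in P_{g_k}$, we get $g_1\cdots g_kx_0\in P_{g_1}$. Since $x_0\notin P_{g_1}$, the word is non-trivial in $G$.
\end{proof}

The symmetric hypothesis (IV$'$) gives a Behrstock inequality in which $Cx_0$ replaces both sets $\rho$. This is the form used in the later sections.

\begin{cor}\label{cor:symmetric}
Assume \textup{(II)--(IV)} and \textup{(IV$'$)}. Then \textup{(V)} holds, and every $x\in X$ satisfies
\[\min\{\dist_{a^{-1}Y_a}(Cx_0,x),\ \dist_{Y_b}(Cx_0,x)\}\le M/6.\]
\end{cor}

\begin{proof}
By (IV$'$), some $y\in bCx_0\subseteq P_b$ has $\dist_{a^{-1}Y_a}(Cx_0,y)\le M/10+E$. If $x\in P_b$, then Lemma~\ref{lem:key} gives $\dist_{a^{-1}Y_a}(Cx_0,x)\le M/10+5E\le M/6$. This proves the inequality. For $x=bx_0$ it reads $\dist_{Y_a}(aCx_0,abx_0)\le M/6$, which with (II) implies (V).
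\end{proof}

\begin{rem}\label{rem:original}
The second half of \cite[Lemma 2.10]{Man}, which collects estimates from the original proof, asserts that $\dist_{Y_a}(aCx_0,abx_0)\le M/10+5E$. By (II), this also implies (V).

The correction does not affect the application to mapping class groups \cite[Theorem 3.2]{Man}, which we do not reprove. The argument given there for (IV) bounds the projection to every domain that is nested in the relevant subsurface and not in the common boundary. Along with $Y_a$, the domain $a^{-1}Y_a$ is of this kind, so the same argument gives (IV$'$).
\end{rem}

\subsection{Why a further hypothesis is needed}\label{subsec:example}
Let $K=\{1,a,b,ab\}$ be the Klein four-group, let $L=\langle t\rangle$ be infinite cyclic, and let $G=K*L$, generated by $K\cup\{t\}$. This group is hyperbolic relative to $L$. It therefore has a HHG structure whose non-maximal domains are the cosets $gL$ \cite[Theorem 9.1]{BHS19}. These are pairwise transverse. The space $\C(gL)$ is the line spanned by $gL$ in the Cayley graph, and $\pi_{gL}$ is the closest point projection.

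For any integer $M\ge1$, put
\[A=\langle a\rangle,\quad B=\langle b\rangle,\quad C=\{1\},\quad x_0=t^M,\quad Y_a=aL,\quad Y_b=bL.\]
For $g,h\in K$, the projection $\pi_{gL}(hx_0)$ equals $gt^M$ if $h=g$, and equals $g$ otherwise. Thus $\diam_{Y_a}(Cx_0)=\diam_{Y_a}(aCx_0)=0$, and
\[\dist_{Y_a}(x_0,ax_0)=M,\qquad Y_a=aL\transverse abL=aY_b,\qquad\dist_{Y_a}(x_0,bx_0)=0.\]
The same holds with $a$ and $b$ exchanged. So (I)--(IV) are satisfied, with $M$ arbitrarily large and the HHG structure fixed. Yet $\langle A,B\rangle=K$ is finite, while $A*B$ is infinite. Hypothesis (V) fails because $\dist_{Y_a}(x_0,abx_0)=0$.

This refutes \cite[Theorem 2.1]{Man} and its special case in the introduction of that paper. Insisting on $x_0=1$ does not help: replace $A$, $B$, $Y_a$, $Y_b$ by $t^{-M}At^M$, $t^{-M}Bt^M$, $t^{-M}Y_a$, $t^{-M}Y_b$.

\section{Hierarchical quasiconvexity of the amalgam}\label{sec:hqc}
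From now on $(G,\frakS)$ is a HHG and $x_0=1$. For each $x\in G$ and $U\in\frakS$ we fix a point of $\pi_U(x)$. We write $[x,y]_U$ for a geodesic between the points chosen for $x$ and $y$, and $|x-y|_U$ for its length. Thus $\dist_U(x,y)\le|x-y|_U\le\dist_U(x,y)+2E$.

\subsection{Medians and squares}
\begin{defn}[\cite{BHS19}]
A set $Z\subseteq G$ is \emph{$\kappa$-hierarchically quasiconvex} (HQC), for a function $\kappa\colon[0,\infty)\to[0,\infty)$, if two conditions hold. First, every $\pi_U(Z)$ is $\kappa(0)$-quasiconvex. Second, if $\dist_U(x,Z)\le r$ for all $U$, then $\dist_G(x,Z)\le\kappa(r)$.
\end{defn}

Say that $x$ is \emph{between} $y$ and $y'$ if, for every $U$, the set $\pi_U(x)$ lies in the $E$-neighbourhood of every geodesic from $\pi_U(y)$ to $\pi_U(y')$. The coarse median $m(y,y',z)$ of \cite[Theorem 7.3]{BHS19} projects uniformly close to all sides of the corresponding triangle in each $\C U$. We enlarge $E$ so that it is always between $y$ and $y'$. By \cite[Proposition 5.11]{RST}, a set $Z$ is HQC if and only if $m(y,y',z)$ is uniformly close to $Z$ for all $y,y'\in Z$ and $z\in G$, and the constants determine each other. In particular:

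\begin{lem}[\cite{RST}]\label{lem:median}
If every point between two points of $Z$ is within $D$ of $Z$, then $Z$ is $\kappa$-HQC, with $\kappa$ depending only on $D$ and $(G,\frakS)$.
\end{lem}

The next two lemmas do the work of the case analyses in \cite[Section 4]{Man}.

\begin{lem}\label{lem:pass}
If $U\propnest W$ or $U\transverse W$, and $\dist_U(x,y)>3E$, then $[x,y]_W$ passes within $2E$ of $\rho^U_W$.
\end{lem}

\begin{proof}
The nested case is bounded geodesic image. In the transverse case one of $x,y$ is more than $E$ from $\rho^W_U$, so its projection to $\C W$ is within $E$ of $\rho^U_W$.
\end{proof}

\begin{lem}[Squares]\label{lem:square}
Suppose that $[p,p']_W$ and $[q,q']_W$ are more than $5E$ apart, and that so are $[p,q]_U$ and $[p',q']_U$. Then $U\orth W$.
\end{lem}

\begin{proof}
Both $\dist_U(p,p')$ and $\dist_U(q,q')$ exceed $3E$. If $U\propnest W$ or $U\transverse W$, then $[p,p']_W$ and $[q,q']_W$ both pass within $2E$ of $\rho^U_W$, a contradiction. By symmetry, $W\propnest U$ is also impossible.

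If $U=W$, the four geodesics form a $2E$-slim quadrilateral, so $[p,p']_U$ lies in the $2E$-neighbourhood of $[p,q]_U\cup[p',q']_U$. Being connected, it contains a point within $2E$ of both of these sides, again a contradiction.
\end{proof}

\subsection{The statement}
Let $A,B\le G$ and $C=A\cap B$, with domains $Y_a$ as before.

\begin{defn}\label{defn:conditions}
The subgroups $A,B$ \emph{fill all squares} with constant $T$ if, whenever $U\orth V$,
\[\pi_U(A)\subseteq N_T(\pi_U(B))\quad\text{or}\quad\pi_V(B)\subseteq N_T(\pi_V(A)).\]
They have \emph{no drift} with constant $R$ if the following holds whenever $a,b\notin C$ lie in different factors: for each domain $U$ orthogonal to both $a^{-1}Y_a$ and $Y_b$, one of $\pi_U(A)$, $\pi_U(B)$ is $R$-dense in $\C U$.
\end{defn}

The second condition is \cite[Definition 4.18]{Man}. The first is stated in \cite[Definition 4.11]{Man} with $\pi_U(B)$ replaced by the projection of the gate of $B$ on $A$, and likewise in $\C V$. For $\kappa$-HQC subgroups that version implies ours, with $T$ increased by a constant depending on $\kappa$ and $(G,\frakS)$. Indeed, the gate of $b\in B$ projects near a closest point of $\pi_U(A)$ to $\pi_U(b)$. Since $1\in A$, that point is near $[b,1]_U$, and hence near $\pi_U(B)$.

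\begin{thm}\label{thm:hqc}
Let $A,B\le G$ be $\kappa$-HQC subgroups satisfying \textup{(II)--(IV)} and \textup{(IV$'$)}. Suppose that they fill all squares with constant $T$ and have no drift with constant $R$. If $M\ge\max\{100E,2T\}$, then $\langle A,B\rangle\cong A*_CB$ is $\kappa'$-HQC, where $\kappa'$ depends only on $\kappa$, $T$, $R$ and $(G,\frakS)$.
\end{thm}

\begin{rem}\label{rem:threshold}
It matters that $\kappa$ does not enter the threshold. Hierarchy paths between points of a $\kappa$-HQC subgroup $A$ stay uniformly close to it \cite[Proposition 5.7]{RST}. So $A$ is generated by its elements of length at most some $r$, depending only on $\kappa$ and $(G,\frakS)$. If $A\ne C$, one of these generators lies outside $C$, and (II) gives $M\le Er+E$. The same applies to $B$.

Thus $M>Er+E$ forces $A=B=C$. As a strong quasiconvexity gauge determines $\kappa$ (Lemma~\ref{lem:RST}), this proves \cite[Theorems 4.19 and 5.4]{Man} as printed, for $x_0=1$. If instead $x_0$ may vary independently of the threshold, Subsection~\ref{subsec:example} refutes them.

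By contrast, Theorem~\ref{thm:hqc} applies, for example, to $\langle s^M\rangle$ and $\langle t^M\rangle$ in the free group on $s,t$, for every integer $M\ge100E$. Here the non-maximal domains are the cosets of $\langle s\rangle$ and $\langle t\rangle$, and $T=R=0$.
\end{rem}

\subsection{The proof}
We assume the hypotheses of Theorem~\ref{thm:hqc}. The isomorphism follows from Corollary~\ref{cor:symmetric} and Theorem~\ref{thm:amalgam}.

\begin{notation}\label{notation}
Given a reduced word $w=g_1\cdots g_k$, put $h_j=g_1\cdots g_{j-1}$ and
\[C_j=h_jC,\qquad W_j=h_jY_{g_j},\qquad H_j=\begin{cases}h_jA&\text{if }g_j\in A,\\ h_jB&\text{if }g_j\in B.\end{cases}\]
Then $1\in C_1$, $w\in C_{k+1}$ and $C_j\cup C_{j+1}\subseteq H_j$. Translation by $h_{j+1}^{-1}$ takes $W_j$, $W_{j+1}$, $C_{j+1}$ and $\{H_j,H_{j+1}\}$ to $g_j^{-1}Y_{g_j}$, $Y_{g_{j+1}}$, $C$ and $\{A,B\}$. So (II) and Corollary~\ref{cor:symmetric} give, for all $x\in G$,
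\begin{gather}
\dist_{W_j}(x,C_j)+\dist_{W_j}(x,C_{j+1})\ge M-E,\label{eq:sum}\\
\min\{\dist_{W_j}(x,C_{j+1}),\ \dist_{W_{j+1}}(x,C_{j+1})\}\le M/6.\label{eq:min}
\end{gather}
Say that $x$ is \emph{after} $W_j$ if $\dist_{W_j}(x,C_j)\ge M/2-E$, and \emph{before} $W_j$ if $\dist_{W_j}(x,C_{j+1})\ge M/2-E$. By \eqref{eq:sum}, at least one of these holds.
\end{notation}

\begin{lem}\label{lem:order}
A point before $W_j$ is before $W_{j+1}$, and a point after $W_{j+1}$ is after $W_j$. Moreover, for each $j$ there are $c_j\in C_j$ and $c'_j\in C_{j+1}$ with
\[|1-c_j|_{W_j}\le M/6+3E,\qquad|w-c'_j|_{W_j}\le M/6+3E.\]
In particular, $[1,c_j]_{W_j}$ and $[c'_j,w]_{W_j}$ are at least $2M/3-6E$ apart.
\end{lem}

\begin{proof}
If $x$ is before $W_j$, then $\dist_{W_{j+1}}(x,C_{j+1})\le M/6$ by \eqref{eq:min}, so $x$ is before $W_{j+1}$ by \eqref{eq:sum}. As $1\in C_1$ is before $W_1$, induction gives $\dist_{W_j}(1,C_j)\le M/6$ for all $j$, and this provides $c_j$. Both \eqref{eq:sum} and \eqref{eq:min} are unchanged on reversing the order of the indices, which gives the assertions about ``after'' and $c'_j$. Finally, $|c_j-c'_j|_{W_j}\ge M$ by (II).
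\end{proof}

\begin{lem}\label{lem:nonorth}
Let $x$ be between $1$ and $w$, and let $U\not\orth W_j$. If $x$ is after $W_j$, then $[1,x]_U$ passes within $5E+\kappa(0)$ of $\pi_U(H_j)$. If $x$ is before $W_j$, then $[x,w]_U$ does.
\end{lem}

\begin{proof}
By symmetry, assume that $x$ is after $W_j$. We first work in $\C W_j$, and omit subscripts. We have $|1-x|\ge|x-c_j|-|1-c_j|\ge M/3-4E$. Since $x$ is between $1$ and $w$,
\[|1-w|-|x-w|\ge|1-x|-2E\ge M/3-6E.\]
So every point of $[x,w]$ is at least $M/3-6E$ from $1$, and hence at least $M/6-9E$ from $[1,c_j]$. The geodesic $[c'_j,w]$ is at least as far from $[1,c_j]$, by Lemma~\ref{lem:order}. As triangles are $E$-slim, $[x,c'_j]$ is at least $M/6-10E>5E$ from $[1,c_j]$.

By Lemma~\ref{lem:square}, $[1,x]_U$ passes within $5E$ of $[c_j,c'_j]_U$. The latter lies within $\kappa(0)$ of $\pi_U(H_j)$.
\end{proof}

\begin{lem}\label{lem:orth}
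If $U\orth W_j$ and $H_l$ is one of $H_{j-1}$, $H_{j+1}$, then $\pi_U(H_l)\subseteq N_T(\pi_U(H_j))$.
\end{lem}

\begin{proof}
Corollary~\ref{cor:symmetric}, for $x=b$ and for $x=a^{-1}$, gives $\dist_{a^{-1}Y_a}(C,b)\le M/6$ and $\dist_{Y_b}(C,a^{-1})\le M/6$ for all $a,b\notin C$ in different factors. Hence, in $\C W_j$, each point of $H_{j+1}$ is within $M/6$ of $C_{j+1}$, and each point of $H_{j-1}$ is within $M/6$ of $C_j$. By \eqref{eq:sum}, one of $C_j,C_{j+1}\subseteq H_j$ is then at least $5M/6-E>T$ from $H_l$. So $\pi_{W_j}(H_j)\not\subseteq N_T(\pi_{W_j}(H_l))$, and filling all squares gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hqc}]
Call a bound \emph{uniform} if it depends only on $\kappa$, $T$, $R$ and $(G,\frakS)$. By Lemma~\ref{lem:median} and translation, it suffices to show that a point $x$ between $1$ and some $w\in\langle A,B\rangle$ is uniformly close to $\langle A,B\rangle$. If $w\in A\cup B$, this holds because $A$ and $B$ are HQC. So let $w=g_1\cdots g_k$ be reduced, with $k\ge2$.

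Let $i\in\{1,\dots,k-1\}$ be the largest index such that $i=1$ or $x$ is after $W_i$. By Lemma~\ref{lem:order},
\begin{itemize}
\item either $i=1$, or $x$ is after both $W_{i-1}$ and $W_i$;
\item either $i+1=k$, or $x$ is before both $W_{i+1}$ and $W_{i+2}$.
\end{itemize}

\medskip
\textbf{Step 1: $\dist_U(x,H_i\cup H_{i+1})\le D$ for all $U$, with $D$ uniform.}
We claim that $[1,x]_U$ passes uniformly close to $\pi_U(H_i)$. This is clear if $i=1$, so let $i\ge2$.
\begin{itemize}
\item If $U\not\orth W_i$, apply Lemma~\ref{lem:nonorth}.
\item If $U\orth W_i$ and $U\not\orth W_{i-1}$, apply Lemma~\ref{lem:nonorth} to $W_{i-1}$, and then Lemma~\ref{lem:orth}.
\item If $U$ is orthogonal to both, then $\pi_U(H_{i-1})$ or $\pi_U(H_i)$ is $R$-dense, as there is no drift. By Lemma~\ref{lem:orth}, $\pi_U(H_i)$ is $(R+T)$-dense.
\end{itemize}
In the same way, $[x,w]_U$ passes uniformly close to $\pi_U(H_{i+1})$.

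Since $x$ is between $1$ and $w$, the path $[1,x]_U\cup[x,w]_U$ is a $(1,2E)$-quasigeodesic. On either side of $x$ it comes uniformly close to $\pi_U(H_i\cup H_{i+1})$. This set is $(\kappa(0)+E)$-quasiconvex, because $H_i$ meets $H_{i+1}$. Step 1 now follows from the hyperbolicity of $\C U$.

\medskip
\textbf{Step 2: $x$ is uniformly close to $H_i$ or to $H_{i+1}$.}
Translate so that these cosets are $A$ and $B$, and put $D'=D+T+\kappa(0)+8E$. If $\dist_U(x,B)\le D'$ for all $U$, or $\dist_V(x,A)\le D'$ for all $V$, then $\dist_G(x,A\cup B)\le\kappa(D')$ and we are done.

Otherwise, take $U,V$ with $\dist_U(x,B)>D'$ and $\dist_V(x,A)>D'$. By Step 1 there are $a\in A$ and $b\in B$ with $|x-a|_U\le D+3E$ and $|x-b|_V\le D+3E$. Then $[x,a]_U$ is more than $T+\kappa(0)+5E$ from $\pi_U(B)$, and so more than $5E$ from $[b,1]_U$. Likewise, $[x,b]_V$ is more than $T+\kappa(0)+5E$ from $\pi_V(A)$, and so more than $5E$ from $[a,1]_V$. Lemma~\ref{lem:square} gives $U\orth V$. But $a$ and $b$ show that $\pi_U(A)\not\subseteq N_T(\pi_U(B))$ and $\pi_V(B)\not\subseteq N_T(\pi_V(A))$. This contradicts filling all squares.
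\end{proof}

\section{Strong quasiconvexity of the amalgam}\label{sec:strong}
A set $Z\subseteq G$ is \emph{strongly quasiconvex} if quasigeodesics with endpoints in $Z$ stay at a distance from $Z$ bounded by a function of their constants. This function is the \emph{gauge}. The set has the \emph{$\Theta$-orthogonal projection dichotomy} if $\pi_V(Z)$ is $\Theta$-dense in $\C V$ whenever $U\orth V$ and $\diam_U(Z)>\Theta$.

\begin{lem}[{\cite[Theorem 6.3]{RST}}]\label{lem:RST}
A subset of a HHG is strongly quasiconvex if and only if it is $\kappa$-HQC and has the $\Theta$-orthogonal projection dichotomy, for some $\kappa$ and $\Theta$. The gauge and the pair $(\kappa,\Theta)$ determine each other.
\end{lem}

Theorem~\ref{intro:strong} therefore follows from the next statement.

\begin{thm}\label{thm:strong}
Let $A,B\le G$ be $\kappa$-HQC subgroups with the $\Theta$-orthogonal projection dichotomy, satisfying \textup{(II)--(IV)} and \textup{(IV$'$)} with $M\ge\max\{100E,2\Theta\}$. Then $H=\langle A,B\rangle\cong A*_CB$ is $\kappa'$-HQC, with $\kappa'$ depending only on $\kappa$, $\Theta$ and $(G,\frakS)$, and it has the $(6\Theta+15E)$-orthogonal projection dichotomy.
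\end{thm}

\begin{proof}
Let $U\orth V$. Either $\diam_U(A)\le\Theta$, so that $\pi_U(A)\subseteq N_\Theta(\pi_U(B))$, or $\pi_V(A)$ is $\Theta$-dense. Thus $A$ and $B$ fill all squares with $T=\Theta$. They have no drift with $R=\Theta$, since the factor containing $b$ has diameter at least $M>\Theta$ in $\C Y_b$. So Theorem~\ref{thm:hqc} applies.

For the dichotomy, let $U\orth V$ and suppose that $\pi_V(H)$ is not $\Theta$-dense. It suffices to show that $\dist_U(1,w)\le3\Theta+6E$ for all $w\in H$, as then $\diam_U(H)\le6\Theta+15E$. By the dichotomy for $A$ and $B$, each of their cosets in $H$ has diameter at most $\Theta$ in $\C U$. We may therefore assume that $w\notin C$, and use Notation~\ref{notation}.

Since $\diam_{W_j}(H_j)>\Theta$, no $W_j$ is orthogonal to $V$, and so none is nested in $U$. If some $W_j$ is orthogonal to $U$, then $\pi_U(H_j)$ is $\Theta$-dense, and $\diam(\C U)\le3\Theta$.

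Otherwise $U\propnest W_j$ or $U\transverse W_j$ for every $j$. By Lemma~\ref{lem:order}, the geodesics $[1,c_j]_{W_j}$ and $[c'_j,w]_{W_j}$ cannot both pass within $2E$ of $\rho^U_{W_j}$. So Lemma~\ref{lem:pass} gives, for every $j$,
\[\dist_U(1,H_j)\le3E\quad\text{or}\quad\dist_U(w,H_j)\le3E.\]
The first alternative holds for $j=1$. Let $j$ be the largest index for which it holds. Then either $j=k$ and $w\in H_j$, or $\dist_U(w,H_{j+1})\le3E$. As consecutive cosets meet, in both cases $\dist_U(1,w)\le2\Theta+6E$.
\end{proof}

\end{document}
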